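\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\g}{{\mathfrak g}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eu}{Eu}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem*{qu}{\bf Question}
\numberwithin{equation}{section}

\title[Chern numbers of subvarieties of Calabi-Yau moduli]
{On the Chern numbers and the Euler characteristic of subvarieties of
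the moduli space of Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the curvature of the Weil-Petersson metric
$\omega_{WP}$ and of the Hodge metric $\omega_H$ after they are restricted
to an arbitrary subvariety of a Calabi-Yau moduli space. There are two main
results. The first is that all Chern numbers of the restricted metrics
converge absolutely and are rational, with a denominator independent of the
subvariety. The second is a Gauss-Bonnet-Chern formula for the Hodge metric.
It holds on the image of every period map and has no term at infinity.

On a quasi-projective manifold, Chern forms compute Chern classes if the
metric is good in the sense of Mumford~\cite{Mum}. For a Weil-Petersson
variety $M$ (see \S\ref{pre}), Lu and Sun~\cite[Theorem 1.2]{LS} showed,
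without appealing to goodness, that
\begin{equation}\label{ls}
\int_X Ric(\omega_{WP})^k\wedge\omega_{WP}^l\in\mathbb Q
\end{equation}
for subvarieties $X\subset M$ of dimension $k+l$. The volume was treated
independently by Todorov~\cite{Tod}. Lu and Sun conjectured the same
statement for the higher Chern forms. This was proved by Lu and
Douglas~\cite{LD}, who handled every polynomial in the Chern forms of the
Hodge bundles $F^j/F^k$.

These theorems concern Hodge bundles, whose curvature is bounded by the
Poincar\'e metric. The curvature of $X$ itself contains in addition the
square of a second fundamental form. So does the curvature of the Hodge
metric, even for $X=M$. This term can be large. In
Proposition~\ref{example} we give a smooth closed surface $X\subset M$
whose Ricci form is not bounded by the Poincar\'e metric of any
compactification.

We therefore give up pointwise bounds and use only the sign of the second
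fundamental form. On the projectivization of a subquotient of a variation of
Hodge structure, the tautological line bundle is a ratio of two determinants
of subbundles. Each determinant has curvature bounded from above and a
potential of $\log\log$ growth. This is enough to prove

\begin{theorem}\label{thm11}
Let $M$ be a Weil-Petersson variety whose variation of Hodge structure has
rank $b$, and let $X\subset M$ be an irreducible subvariety of dimension
$q$. Let $p$ be a $(q,q)$-form which is a polynomial with integer
coefficients in the Chern forms of
\begin{enumerate}
\item the Hodge bundles;
\item the bundles $TX$, $TM|_X$ and $TM|_X/TX$, with the metrics induced by
$c\,\omega_{WP}+c'\omega_H$. Here $c,c'\geq0$ are not both zero, and may
change from one factor to another.
\end{enumerate}
Then $p$ is absolutely integrable, and
\[
|GL_b(\Z/3)|\cdot\int_Xp\ \in\ \Z .
\]
Furthermore, if $\bar X$ is the closure of $X$ in a projective space, there
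are constants $C,\kappa$ such that for small $\eps>0$
\begin{equation}\label{tail}
\int_{\{{\rm dist}(\,\cdot\,,\,\bar X\setminus X^\circ)<\eps\}}|p|
\ \leq\ C\,\frac{(\log\log\frac1\eps)^\kappa}{\log\frac1\eps}.
\end{equation}
\end{theorem}

All integrals are taken over the smooth Zariski open set $X^\circ\subset X$
specified in \S\ref{pre}. Since $\omega_{WP}=c_1(F^n)$, the theorem contains
\eqref{ls} and the conjecture of Lu and Sun, whether the curvature is that
of $M$ or that of $X$. Apart from the factor $\log\log$, the rate in
\eqref{tail} is optimal, as the area of a hyperbolic cusp shows.
Theorem~\ref{thm11} follows from a Chern-Weil theorem for arbitrary
subquotients (Theorem~\ref{thm41}), which extends \cite[Theorem 4.1]{LD}.

We next compute some of these numbers. Let $\DD$ be a classifying space of
polarized Hodge structures and let $\Gamma$ be a neat arithmetic group, for
instance the congruence group of level $3$. A \emph{period image} is the
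closure $P\subset\Gamma\backslash\DD$ of the image of a period map defined on
an irreducible quasi-projective manifold. It is quasi-projective
by~\cite{BBT}, and in general it is singular and noncompact. Every $X$ as in
Theorem~\ref{thm11} has a finite covering which maps generically finitely to
a dense subset of a period image, and this map preserves $\omega_H$.

Let $a$ be a homogeneous polynomial of degree $k$ in the Chern classes of the
Hodge bundles, and let $a(h)$ be its Chern form. An example is
$a(h)=\omega_{WP}^k$. If $S$ is a smooth variety mapping to $P$, and
$\bar S=S\cup D$ is a compactification by a simple normal crossing divisor,
we put
\begin{equation}\label{chia}
\chi_a(S)=\int_{\bar S}c_{\dim S-k}\big(T_{\bar S}(-\log D)\big)\cdot a ,
\end{equation}
using the canonical extensions of the Hodge bundles. For $a=1$ this is the
Euler characteristic $\chi(S)$. Let $\Eu_P$ be the local Euler obstruction of
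MacPherson~\cite{Mac}. It is an integer valued constructible function, equal
to $1$ at smooth points.

\begin{theorem}\label{thm12}
Let $P$ be a period image of dimension $q$, and let $0\leq k\leq q$.
Partition $P$ into finitely many smooth irreducible locally closed
subvarieties $S$ on which $\Eu_P$ is constant. Then
\[
\int_{P_{\rm reg}}c_{q-k}(P,\omega_H)\wedge a(h)=\sum_S\Eu_P(S)\,\chi_a(S).
\]
In particular,
\[
\int_{P_{\rm reg}}c_q(P,\omega_H)=\sum_S\Eu_P(S)\,\chi(S).
\]
\end{theorem}

For complete manifolds we obtain the formulas which a good metric on the
logarithmic tangent bundle would give, although by
Proposition~\ref{example} the metrics need not be good.

\begin{cor}\label{cor11}
Let $X$ be a Weil-Petersson manifold of dimension $q$, for example a smooth
subvariety of a Calabi-Yau moduli space with level structure.
\begin{enumerate}
\item If $\omega_H$ is complete, then $\int_Xc_q(X,\omega_H)=\chi(X)$. If in
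addition the local monodromy is unipotent, then on every simple normal
crossing compactification $\bar X=X\cup D$ we have
\[
\int_Xc_{q-k}(X,\omega_H)\wedge\omega_{WP}^k
=\int_{\bar X}c_{q-k}\big(T_{\bar X}(-\log D)\big)\cdot c_1(\bar F^n)^k .
\]
\item If $\omega_{WP}$ is complete, then
$\int_Xc_q(X,\omega_{WP})=\chi(X)$.
\end{enumerate}
\end{cor}

There is also a purely topological consequence.

\begin{cor}\label{cor12}
If a variety $X$ admits a finite morphism to a period image, then
$\chi(X,\mathcal F)\geq0$ for every algebraically constructible perverse
sheaf $\mathcal F$ on $X$. In particular $(-1)^{\dim X}\chi(X)\geq 0$ if $X$
is smooth and irreducible.
\end{cor}

Several other works are close to Theorem~\ref{thm11}. The first Chern form of
the Hodge bundles was treated by Cattani-Kaplan-Schmid~\cite{CKS} and
Koll\'ar~\cite{Kol}. Liu and Yin~\cite{LY} observed that Koll\'ar's argument
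gives the top power of the first Chern form of a subbundle, and hence
$\int_MRic(\omega_H)^{\dim M}$. Xia~\cite{Xia} proved Chern-Weil formulas for
Griffiths positive and quasi-positive singular metrics, under a full mass or
$\mathcal I$-goodness hypothesis. We follow him in passing to Segre forms,
and for subbundles his theory suggests another route to the identity in
Theorem~\ref{thm41}. A subquotient, however, inherits no curvature bound on
either side. Our cut-off functions are a variant of those in~\cite{LS}, and
the use of a level structure to control denominators is standard.

Theorem~\ref{thm12} was known for compact $P$ (see \cite{Mac,AG}), and for
locally symmetric $P$ by Harder~\cite{Har}, Mumford~\cite{Mum} and
Goresky-Pardon~\cite{GP}. If the ambient space has a normal crossing
compactification, the algebraic half of such a formula is supplied by the
logarithmic index theorems of Wu-Zhou~\cite{WZ} and
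Maxim-Rodriguez-Wang-Wu~\cite{MRWW}. In general $\Gamma\backslash\DD$ is not
algebraic, and we use instead a vanishing theorem for cycles at infinity
(Proposition~\ref{vanish}). Characteristic cycles were combined with period
maps by Arapura and Wang~\cite{AW}, who obtained the inequality of
Corollary~\ref{cor12} on compact manifolds. In the noncompact case it was
proved by Arapura and Patel~\cite{AP} for moduli of abelian varieties, and by
Akdenizli and Tran~\cite{AT} for Hermitian locally symmetric spaces.

The paper is arranged as follows. In \S\ref{pre} we fix the definitions and
state the results we need from Hodge theory. The basic integral estimate is
in \S\ref{cut}, and it is applied to subquotients in \S\ref{sub}.
Theorem~\ref{thm11} is proved in \S\ref{numbers}. In \S\ref{infinity} we study
cycles at infinity, and in \S\ref{euler} we prove Theorem~\ref{thm12} and the
two corollaries.

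\section{Preliminaries}\label{pre}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\pa\bar\pa$. Ricci forms are normalized
to be first Chern forms, and $\PP(E)$ is the bundle of lines in $E$. The
constant $C$ may change from line to line.

A \emph{pair} $(Y,D)$ is a connected projective manifold $Y$ with a simple
normal crossing divisor $D=\sum D_i$. We put $U=Y\setminus D$ and
$D_I=\bigcap_{i\in I}D_i$. A morphism of pairs $(Y',D')\to(Y,D)$ is a
morphism $Y'\to Y$ which sends $U'$ into $U$.

Let $s_i$ be a section of $\OO(D_i)$ defining $D_i$, and choose a smooth
metric with $|s_i|^2\leq e^{-e}$. Set
\[
L_i=-\log|s_i|^2,\qquad L=\sum L_i,\qquad \ell=\log L\geq1 .
\]
If $D$ is empty we set $\ell=1$. For a large K\"ahler form $\omega$ on $Y$,
the Poincar\'e metric
\[
\omega_P=\omega-\sum dd^c\log L_i
\]
is a K\"ahler metric on $U$. Near $D$ it is equivalent to a product of
Poincar\'e metrics of discs and punctured discs (see \cite[\S3]{LS}). Smooth
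forms on $Y$ are bounded with respect to $\omega_P$, and $|dL_i|_P\leq CL_i$.
The set $\{L_i\geq T\}$ has volume at most $C/T$. Hence, with $d=\dim Y$,
\begin{equation}\label{poinc}
|d\ell|_P+|dd^c\ell|_P\leq C,\qquad
\int_{\{\ell\geq t\}}\omega_P^d\leq Ce^{-t}.
\end{equation}

By a \emph{variation on $(Y,D)$} we mean a finite direct sum $H$ of polarized
variations of real Hodge structure on $U$, possibly of different weights,
with unipotent monodromy around $D$. The bundles $F^j/F^k$ are its Hodge
bundles, and $h$ is the Hodge metric on $H$. We use the following results.

\begin{enumerate}
\item[(H1)] (Deligne, Schmid~\cite{Sch}.) $H$ has a canonical extension
$\bar H$ to $Y$, on which the connection $\nabla$ has logarithmic poles and
nilpotent residues. The $F^j$ extend to subbundles $\bar F^j$. These
extensions commute with direct sums, tensor products, duals, and pull-back by
morphisms of pairs. The connection induces
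\[
\theta=(\theta_j):T_Y(-\log D)\to\Gr_F^{-1}\End\bar H
=\bigoplus_j\Hom(\Gr_F^j\bar H,\Gr_F^{j-1}\bar H).
\]
On $U$ this is the differential of the period map.

\item[(H2)] (\cite[Theorem 5.21]{CKS}, applied to $H$ and $H^*$.) For a smooth
metric $h_0$ on $\bar H$ we have $e^{-C\ell}h_0\leq h\leq e^{C\ell}h_0$.

\item[(H3)] (\cite{GS,Sch}.) The curvature of the Chern connection of $(H,h)$
is $-2[\theta,\theta^*]$, and $|\theta(v)|_h\leq C|v|_P$ by the Schwarz lemma.

\item[(H4)] (\cite{Sch,CK}.) Let $N_i=-2\pi\sqrt{-1}\,{\rm Res}_{D_i}\nabla$.
Suppose $x$ lies on $D_i$ exactly for $i\in I$. After a choice of coordinates,
$(\bar H_x,\bar F_x)$ underlies a mixed Hodge structure, and the $N_i$,
$i\in I$, are morphisms of type $(-1,-1)$. On a summand of weight $w$ the
weight filtration is that of $\sum_{i\in I}a_iN_i$, centered at $w$, for any
$a_i>0$. Each of these sums polarizes the mixed Hodge structure.
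\end{enumerate}

\begin{definition}
A Weil-Petersson variety is a smooth separated algebraic orbifold
(Deligne-Mumford stack) $M$ with quasi-projective coarse space, together with
a polarized variation of integral Hodge structure $H$ of weight $n$, such that
$F^{n+1}=0$, $F^n$ is a line bundle, and
\[
\theta_n:TM\to\Hom(F^n,F^{n-1}/F^n)
\]
is injective at every point. The Weil-Petersson metric is $|\theta_n(v)|_h^2$
and the Hodge metric is $\sum_j|\theta_j(v)|_h^2$. Their K\"ahler forms are
normalized as
\[
\omega_{WP}=c_1(F^n,h),\qquad\omega_H=\sum_jc_1(F^j,h).
\]
If $M$ is a connected manifold we call it a Weil-Petersson manifold.
\end{definition}

\begin{rem}\label{rem21}
Moduli spaces of polarized Calabi-Yau manifolds satisfy the definition, with
$H$ the primitive middle cohomology; see \cite[\S2]{LS}. In~\cite{LS} the map
$\theta_n$ is required to be an isomorphism, which we do not need. In
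Theorem~\ref{thm11} the lattice is used only for the next lemma. If one merely
assumes that the local monodromy is unipotent on some finite covering, the
proof still gives rationality and \eqref{tail}.
\end{rem}

\begin{lemma}\label{level}
Let $G=GL_b(\Z/3)$, where $b$ is the rank of $H$. The coarse space of $M$ is a
quotient $M'/G$, where $M'$ is a finite disjoint union of Weil-Petersson
manifolds carrying the pull-back of $H$. For every pair $(Y,D)$ and every
morphism $U\to M'$, the pull-back of $H$ has unipotent monodromy around $D$.
\end{lemma}

{\bf Proof.} The trivializations of $H_\Z/3H_\Z$ form an orbifold covering of
$M$ with group $G$. Its monodromy is congruent to $1$ modulo $3$. A root of
unity congruent to $1$ modulo $3$ equals $1$. Thus the finite isotropy groups
of the covering act trivially on $H$. Since $\theta_n$ is injective, they act
trivially on the tangent spaces, and hence on the local charts. So the coarse
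space $M'$ of the covering is smooth and carries $H$. It is finite over the
coarse space of $M$, hence quasi-projective. Finally, the eigenvalues of a
local monodromy are roots of unity by Borel's theorem \cite[(4.5)]{Sch}, so
they equal $1$. \qed

\medskip

Let $X$ be an irreducible subvariety of the coarse space, and let $X'$ be an
irreducible component of its preimage in $M'$. Then $X'\to X$ is generically
a Galois covering whose group is a subquotient of $G$. Its degree $m$
therefore divides $|G|$. We let $X^\circ\subset X_{\rm reg}$ be a dense
Zariski open set over which the covering is unramified. The forms of
Theorem~\ref{thm11} are invariant under the Galois group. They descend to
$X^\circ$, and
\begin{equation}\label{degree}
\int_Xp=\frac1m\int_{X'}p .
\end{equation}

\section{Cut-off functions}\label{cut}

In this section $(Y,D)$ is a pair of dimension $d$. We show that products of
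the following forms lose no mass along $D$.

\begin{definition}
Consider the smooth semipositive forms $\eta=\alpha+dd^cu$ on $U$, where
$\alpha$ is a smooth closed real $(1,1)$-form on $Y$, and $u$ is a smooth
function on $U$ with $|u|\leq C\ell$. A difference of two such forms is
called admissible. The corresponding difference of the forms $\alpha$ is
called a model of it.
\end{definition}

The Poincar\'e metric is admissible, and so is every smooth closed real
$(1,1)$-form on $Y$. An admissible form need not be bounded with respect to
$\omega_P$.

\begin{theorem}\label{thm31}
Let $\eta_j=\alpha_j+dd^cu_j$, $1\leq j\leq k$, be admissible with models
$\alpha_j$, and let $\Omega=\eta_1\wedge\cdots\wedge\eta_k$. Then
\begin{enumerate}
\item for $t\geq1$ we have
$\int_{\{\ell\geq t\}}|\Omega|_P\,\omega_P^d\leq Ct^ke^{-t}$;
\item $\Omega$ has integrable coefficients on $Y$, and there is a form $\Psi$
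with integrable coefficients such that
$\Omega-\alpha_1\wedge\cdots\wedge\alpha_k=dd^c\Psi$ as currents on $Y$.
\end{enumerate}
\end{theorem}

{\bf Proof.} (1) We use an induction of Chern-Levine-Nirenberg type. The case
$k=0$ is \eqref{poinc}. By multilinearity we may assume that all
$\eta_j\geq0$. Then $|\Omega|_P\,\omega_P^d$ is comparable to
$\Omega\wedge\omega_P^{d-k}$. Put
\[
R=\eta_1\wedge\cdots\wedge\eta_{k-1}\wedge\omega_P^{d-k},
\]
a closed positive form. Choose a smooth function $\beta\geq0$ on $\R$, equal
to $1$ on $[0,1]$ and supported in $(-1,2)$. The function
$\beta_t=\beta(\ell-t)$ has compact support in $U$. By \eqref{poinc} we have
$\pm dd^c\beta_t\leq C\omega_P$, with $C$ independent of $t$. On the support
of $\beta_t$ we have $|u_k|\leq Ct$. Stokes' theorem and the induction
hypothesis give
\begin{align*}
\int_{\{t\leq\ell\leq t+1\}}\eta_k\wedge R
&\leq\int_U\beta_t\,\alpha_k\wedge R+\int_Uu_k\,dd^c\beta_t\wedge R\\
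&\leq Ct\int_{\{\ell\geq t-1\}}\omega_P\wedge R\ \leq\ Ct^ke^{-t}.
\end{align*}
Summing over $t,t+1,t+2,\dots$ we get (1).

(2) Smooth forms on $Y$ are bounded with respect to $\omega_P$. So (1) with
$t=1$ shows that $\Omega$ has integrable coefficients. Let
\[
\Psi=\sum_{j=1}^ku_j\,\eta_1\wedge\cdots\wedge\eta_{j-1}\wedge
\alpha_{j+1}\wedge\cdots\wedge\alpha_k .
\]
The required identity holds pointwise on $U$. By (1) and $|u_j|\leq C\ell$,
the measure $|\Psi|_P\,\omega_P^d$ is finite. Let $\rho$ be a smooth function
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
$\rho_t=\rho(\ell-t)$. For a smooth $(d-k,d-k)$-form $\psi$ on $Y$,
\[
\int_U(\Omega-\alpha_1\wedge\cdots\wedge\alpha_k)\wedge\rho_t\psi
=\int_U\Psi\wedge dd^c(\rho_t\psi).
\]
By \eqref{poinc}, the forms $dd^c(\rho_t\psi)$ are uniformly bounded with
respect to $\omega_P$. They converge pointwise to $dd^c\psi$ as $t\to\infty$.
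The dominated convergence theorem completes the proof. \qed

\section{Subquotients of the Hodge bundles}\label{sub}

\begin{definition}
Let $E$ be a holomorphic vector bundle on $Y$, let $h_0$ be a smooth metric on
$E$, and let $h$ be a smooth metric on $E|_U$. We call $(E,h)$ moderate if
\[
e^{-C\ell}h_0\leq h\leq e^{C\ell}h_0,\qquad
\sqrt{-1}\,\Theta(E,h)\leq C\,\omega_P\otimes{\rm Id},
\]
the second inequality in the sense of Griffiths. A subquotient of $E$ is a
bundle $S_2/S_1$, where $S_1\subset S_2\subset E$ are holomorphic subbundles
over $Y$. It carries the metrics induced by $h$ and $h_0$.
\end{definition}

There is no condition on the connection matrix and no lower bound on the
curvature. By (H2) and (H3), the canonical extension of a variation is
moderate. The subbundles $S_1,S_2$ need not be related to the Hodge
filtration or to the connection.

\begin{theorem}\label{thm41}
Let $(Y,D)$ be a pair of dimension $d$. Let $p$ be a homogeneous polynomial in
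the Chern classes of finitely many subquotients of moderate bundles, and let
$p(h)$ and $p(h_0)$ be its Chern forms.
\begin{enumerate}
\item The form $p(h)$ has integrable coefficients on $Y$, and
$p(h)-p(h_0)=dd^c\Psi$ as currents, where $\Psi$ has integrable coefficients.
Thus $p(h)$ is a closed current which represents $p$.
\item If $p$ has degree $d$, then for some $\kappa$ and all $t\geq1$
\[
\int_Up(h)=\int_Yp,\qquad\int_{\{\ell\geq t\}}|p(h)|\leq Ct^\kappa e^{-t}.
\]
\end{enumerate}
\end{theorem}

We first treat determinants.

\begin{lemma}\label{det}
If $S$ is a subbundle of a moderate bundle $E$, then $c_1(\det S,h)$ is
admissible with model $c_1(\det S,h_0)$.
\end{lemma}

{\bf Proof.} The two forms differ by $dd^cu$, where
$u=-\log(\det h|_S/\det h_0|_S)$. The first condition on $h$ gives
$|u|\leq C\ell$. Curvature decreases in subbundles, so after taking traces
the second condition gives $c_1(\det S,h)\leq C\omega_P$. Now write
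\[
c_1(\det S,h)=C\omega_P-\big(C\omega_P-c_1(\det S,h)\big).
\]
Both terms on the right are semipositive and have potentials which are
$O(\ell)$. \qed

\medskip

{\bf Proof of Theorem~\ref{thm41}.} Define the Segre forms of a Hermitian
bundle $Q$ by $s(Q,h)=c(Q,h)^{-1}$. The Chern forms are universal polynomials
in the Segre forms. So we may assume that
\[
p=s_{k_1}(Q_1)\cdots s_{k_m}(Q_m),
\]
where the $Q_j$ are subquotients of ranks $r_j\geq1$, not necessarily distinct.
Let
\[
\pi:Z=\PP(Q_1)\times_Y\cdots\times_Y\PP(Q_m)\to Y .
\]
Let $\OO_j(-1)\subset\pi^*Q_j$ be the tautological line bundle and
$\eta_j=c_1(\OO_j(1),h)$. For any Hermitian holomorphic bundle $Q$ of rank $r$,
the fiber integral of $c_1(\OO_{\PP(Q)}(1),h)^{r-1+k}$ is equal to $s_k(Q,h)$
as a differential form \cite{Mou,Gul}. By Fubini's theorem,
\begin{equation}\label{segre}
p(h)=\pi_*\big(\eta_1^{r_1-1+k_1}\wedge\cdots\wedge\eta_m^{r_m-1+k_m}\big)
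\end{equation}
on $U$. The same identity holds on $Y$ for $h_0$.

Now $(Z,\pi^{-1}D)$ is a pair, on which we use the function $\ell\circ\pi$.
Moderate bundles pull back to moderate bundles. Write $Q_j=S_2/S_1$, and let
$S\subset\pi^*S_2$ be the preimage of $\OO_j(-1)$. The isomorphism
\[
\OO_j(-1)\cong\det S\otimes(\det\pi^*S_1)^{-1}
\]
is an isometry for both $h$ and $h_0$. By Lemma~\ref{det}, $\eta_j$ is
admissible with model $c_1(\OO_j(1),h_0)$.

We apply Theorem~\ref{thm31} on $Z$ to the product in \eqref{segre}. Fiber
integration commutes with $dd^c$ and preserves integrability, which proves (1).
Pairing with the constant function $1$ gives the equality in (2). The estimate
follows from Theorem~\ref{thm31}(1), because $|\pi_*\Omega|\leq\pi_*|\Omega|$
for a form $\Omega$ of top degree. \qed

\begin{cor}\label{cor41}
Let $H$ be a variation on $(Y,D)$. Let $Z$ be an irreducible projective variety
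and $f:Z\to Y$ a morphism with $f(Z)\not\subset D$. Let $p$ be a polynomial of
degree $\dim Z$, with integer coefficients, in the Chern classes of algebraic
subquotients of $f^*\bar H$ defined on a smooth dense Zariski open set
$Z^\circ\subset f^{-1}(U)$. Then $\int_{Z^\circ}p(h)$ converges absolutely and
is an integer. If the subquotients are defined on all of $Z$, it is equal to
the intersection number $\int_Zp$.
\end{cor}

{\bf Proof.} The subbundles involved define rational sections of Grassmann
bundles of $f^*\bar H$. By Hironaka's theorem there are a pair $(Z',D')$ and a
birational morphism $Z'\to Z$ with $Z'\setminus D'=Z^\circ$ on which these
sections are regular. The subbundles then extend to subbundles over $Z'$, and
inclusions among them persist by continuity. By (H1), the pull-back of $\bar H$
to $Z'$ is a canonical extension, so it is moderate. By Theorem~\ref{thm41} the
integral is a Chern number on $Z'$. The last assertion is the projection
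formula. \qed

\section{Chern numbers of subvarieties}\label{numbers}

{\bf Proof of Theorem~\ref{thm11}.} We work on $X'\subset M'$, as in
\eqref{degree}. By (H1) on a compactification of $M'$, the Hodge bundles and
the map $\theta$ are algebraic.

Duals, tensor products and direct sums of subquotients are, isometrically,
subquotients of the corresponding duals, tensor products and direct sums. In
particular $\Hom(\Gr_F^jH,\Gr_F^{j-1}H)$ is a subquotient of $\End H$. The
metric $c\,\omega_{WP}+c'\omega_H$ has the form
$\sum_{j\in J}\lambda_j|\theta_j(v)|^2_h$, with $n\in J$ and all $\lambda_j>0$.
Therefore
\[
(\theta_j)_{j\in J}:TM'\to\bigoplus_{j\in J}\Hom(\Gr_F^jH,\Gr_F^{j-1}H)
\]
identifies $TM'$ isometrically with an algebraic subquotient of the variation
$\bigoplus_{j\in J}\End H$, where the polarization of the $j$-th summand is
multiplied by $\lambda_j$. On the smooth part of $X'$, the tangent bundle is an
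algebraic subbundle of $TM'|_{X'}$ and the normal bundle is the quotient. Thus
every bundle in the theorem is an algebraic subquotient of a variation.

By Corollary~\ref{cor41}, $\int_{X'}p$ converges absolutely and is an integer.
Since the degree in \eqref{degree} divides $|GL_b(\Z/3)|$, the first assertion
follows.

For \eqref{tail}, we choose the pair $(Z',D')$ in the proof of
Corollary~\ref{cor41} so that it maps to $\bar X$. The preimage of
$B=\bar X\setminus X^\circ$ is contained in $D'$. By the Nullstellensatz, a
power of $\prod s_i$ lies locally in the ideal generated by the equations of
$B$. So on the preimage of the $\eps$-neighborhood of $B$ we have
$L\geq C^{-1}\log\frac1\eps$ for small $\eps$. Now apply
Theorem~\ref{thm41}(2) with $t=\log(C^{-1}\log\frac1\eps)$. \qed

\medskip

The following example shows that the theorem cannot be proved by bounding the
curvature by the Poincar\'e metric.

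\begin{prop}\label{example}
There are a Weil-Petersson manifold $M$, on which $\omega_{WP}$ and $\omega_H$
are proportional and complete, and a smooth closed surface $X\subset M$ with
the following property. The Ricci form of $X$ is not bounded by $\omega_P$ for
any pair $(Y,D)$ such that $U$ is a Zariski open subset of $X$. In particular,
the metric on $TX$ is not good for any extension of $TX$.
\end{prop}

{\bf Proof.} Let $M=(\C\setminus\{0,1\})^3$, and let $H$ be the tensor product
of the three weight one variations given by the Legendre family. Both metrics
are constant multiples of the product of the hyperbolic metrics
$e^{\psi(z_i)}|dz_i|^2$. The function $\psi$ is subharmonic. Let
\[
X=\{z_3=\tfrac12+(z_2/z_1-1)^2\},
\]
with coordinates $z=z_1$ and $u=z_2/z_1-1$. The determinant of the induced
metric is
\[
g=|z|^2e^{\psi(z_1)+\psi(z_2)}
+4|u|^2e^{\psi(z_3)}\big(e^{\psi(z_1)}+|1+u|^2e^{\psi(z_2)}\big).
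\]
Put $\lambda=\log\frac1{|z|}$. Near $z=u=0$, $g$ is comparable to
$|z|^{-2}\lambda^{-4}(1+\lambda^2|u|^2)$.

Fix a small $z\neq0$. Then $\log g$ is subharmonic in $u$. Its mean value
$\mu(\tau)$ on the circle $\log|\lambda u|^2=\tau$ is convex in $\tau$, and
\[
|\mu(\tau)-c(z)-\max(0,\tau)|\leq K
\]
for a constant $c(z)$ and some $K>0$ independent of $z$. With $R=8K$, convexity
gives $\mu'(R)\geq\frac34$ and $\mu'(-R)\leq\frac14$. So on the annulus
$A_z=\{(z,u):|\log|\lambda u|^2|\leq R\}$ we have
\[
-\int_{A_z}Ric=\mu'(R)-\mu'(-R)\geq\tfrac12 .
\]

It remains to show that $\int_{A_z}\omega_P\to0$ as $z\to0$. A bound by the
Poincar\'e metric is preserved under pull-back by morphisms of pairs. So we may
assume that $Y$ is obtained from $\PP^1_z\times\PP^1_u$ by blowing up points,
and that $D$ contains the preimage of $\{zu=0\}$. On $A_z$, $|z|$ tends to zero
faster than every power of $|u|$. Hence the annuli converge to a single point
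of $Y$, at which $(u,z/u^k)$ are coordinates for some $k\geq0$ and $D$ is the
union of the two axes. It follows that $\omega_P|_{A_z}$ is at most
$C|u|^{-2}(\log|u|)^{-2}$ times the Euclidean area form. The area of $A_z$ is
therefore $O((\log\lambda)^{-2})$. \qed

\section{Cycles at infinity}\label{infinity}

Let $H$ be a variation on a pair $(Y,D)$. Let $\g\subset\End H$ be a direct
summand, as a variation, such that $\theta$ takes values in
$\Gr_F^{-1}\bar\g$. In \S\ref{euler}, $\g$ will be the Lie algebra of the
polarization. The greater generality is needed for an induction. Put
\[
A=(\bar\g/F^0\bar\g)\oplus\OO_Y,\qquad r={\rm rank}\,A .
\]
We regard $\theta$ as a map $T_Y(-\log D)\to A$, and define
\[
K=\{[\xi]\in\PP(A^*)\mid\xi\circ\theta=0\},\qquad
\zeta=c_1(\OO_{\PP(A^*)}(1)).
\]
The bundle $A^*$ is a subbundle of $\bar\g^*\oplus\OO_Y$. Hence $\OO(-1)$ is a
subbundle of the pull-back of the canonical extension of a variation, and
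Corollary~\ref{cor41} applies to it.

\begin{definition}
An $(r-1)$-dimensional cycle in $\PP(A^*)$ is negligible if it has intersection
number zero with every polynomial of degree $r-1$ in $\zeta$ and the Chern
classes of the bundles $\Gr^j_F\bar H$ and $\Gr^j_F\bar\g$.
\end{definition}

The aim of this section is to prove

\begin{prop}\label{vanish}
Let $C\subset K$ be an irreducible subvariety of dimension $r-1$. Then $C$ is
negligible in each of the following cases.
\begin{enumerate}
\item There is a nonzero flat real section $\nu$ of $\g$, of Hodge type
$(-1,-1)$, whose image in $A$ is annihilated by all covectors in $C$.
\item $C$ lies over a component $D_1$ of $D$, and $N_1$ is a nonzero section of
$\bar\g|_{D_1}$.
\end{enumerate}
\end{prop}

We begin by recalling the structure of $H$ along a component $D_1$. Let $D'$ be
the divisor cut out on $D_1$ by the other components. Let $W$ denote the weight
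filtration of $N_1$, centered at $0$, on the restrictions of $\bar H$ and
$\bar\g$ to $D_1$. It induces a filtration of $A|_{D_1}$, in which we give the
summand $\OO$ weight $0$.

\begin{lemma}\label{graded}
\begin{enumerate}
\item Let $N$ be a real linear combination of the $N_i$, $i\in I$. Then the
rank of $N^k:\Gr_F^j\bar H\to\Gr_F^{j-k}\bar H$ is locally constant on $D_I$.
\item $\Gr^W\bar H$ and $\Gr^W\bar\g$ are the canonical extensions of
variations $H'$ and $\g'$ on $(D_1,D')$, which again satisfy the assumptions of
this section. The associated bundle is $A'=\Gr^WA$.
\item Along $D_1$, $\theta$ takes values in $W_0A$. The class of $\theta(v)$ in
$\Gr_0^WA$ is $\theta'(v')$, where $v'$ is the image of $v$ under the
surjection $T_Y(-\log D)|_{D_1}\to T_{D_1}(-\log D')$.
\end{enumerate}
\end{lemma}

{\bf Proof.} In the standard local frames of $\bar H$ the $N_i$ are constant
matrices. So the rank of $N^k$ on $\bar H$ is locally constant on $D_I$. By
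(H4), $N^k$ is a morphism of mixed Hodge structures at each point of $D_I$.
Such morphisms are strict for $F$, so this rank is the sum over $j$ of the
ranks in (1). Each of those is lower semicontinuous, hence each is locally
constant. This proves (1).

The space $W_l$ is formed from kernels and images of powers of $N_1$ by sums
and intersections, and $\Gr_F$ is exact on mixed Hodge structures. Thus
$\Gr_FW$ is the weight filtration of $\Gr_FN_1$, and the dimensions of its
graded pieces are determined by the ranks in (1). It follows that
$\dim(\bar F^j\cap W_l)$ is constant on $D_1$. So $F$ and $W$ locally have a
common holomorphic splitting. The same holds for $\g$. In particular $F$
induces filtrations by subbundles on $\Gr^W\bar H$ and $\Gr^W\bar\g$, and
$\Gr^W(\bar\g/F^0)=(\Gr^W\bar\g)/F^0$.

For a logarithmic vector field $v$, the operator $\nabla_v$ acts on
$\bar H|_{D_1}$ and commutes with $N_1$. Hence it preserves $W$. Since $N_1$
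induces zero on each $\Gr^W_l$, the action of $\nabla_v$ on $\Gr^W_l$ depends
only on $v'$. We obtain a flat logarithmic connection on $(D_1,D')$ with
nilpotent residues, and it satisfies Griffiths transversality. The real
structure in (H4) at a point of $D_1\setminus D'$ depends on the coordinates
only through the action of $\exp(\C N_1)$, which is trivial on $\Gr^W_l$. By
(H4) and the primitive decomposition, $\Gr^W_l$ of a summand of weight $w$ is a
polarized variation of weight $w+l$. Since $\g$ is a direct summand of
$\End H$, $\g'$ is a direct summand of $\End H'$.

Finally, in a frame adapted to both $F$ and $W$ we have $\nabla_v=v+B(v)$ with
$B(v)\in W_0\End\bar H$, and $\theta(v)$ is the class of $B(v)$ modulo $F^0$.
This proves (3). It also shows that $\theta'$ takes values in
$\Gr_F^{-1}\bar\g'$, which completes the proof of (2). \qed

\begin{lemma}\label{special}
Let $C\subset K$ be an irreducible subvariety of dimension $r-1$ lying over
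$D_1$. There is an $(r-1)$-dimensional cycle $C'$ in $K'\subset\PP(A'^*)$ with
the following properties.
\begin{enumerate}
\item If $C'$ is negligible, then so is $C$.
\item If a local section $\sigma$ of $W_lA$ is annihilated by the covectors in
$C$, then its class in $\Gr^W_lA$ is annihilated by the covectors in $C'$.
\end{enumerate}
\end{lemma}

{\bf Proof.} The Rees module $\mathcal A=\bigoplus_lt^lW_lA$ is a vector bundle
on $D_1\times\C$. Over $t\neq0$ it is the pull-back of $A|_{D_1}$, and over
$t=0$ it is $A'$. The closure of $C\times\C^*$ in $\PP(\mathcal A^*)$ is proper
and flat over $\C$. Let $C'$ be the cycle of its fiber at $0$.

Intersection numbers with $\zeta$ and with classes pulled back from $D_1$ are
constant in this family. By the Whitney formula, $\Gr_F^j\bar H|_{D_1}$ and
$\Gr_F^j\bar H'$ have the same Chern classes, and similarly for $\g$. This
proves (1).

For (2), $t^l\sigma$ is a section of $\mathcal A$ whose value at $t=0$ is the
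class of $\sigma$. It is annihilated on $C\times\C^*$, and hence on the
closure. Taking $\sigma=\theta(v)$ and $l=0$, we see from
Lemma~\ref{graded}(3) that $C'$ lies in $K'$. \qed

\medskip

{\bf Proof of Proposition~\ref{vanish}.} We prove (1) by induction on $\dim Y$.
Let $Z$ be the image of $C$ in $Y$.

Assume first that $Z\not\subset D$. This is automatic if $\dim Y=0$. Let $s$ be
the generic rank of $\theta$ on $TZ$. Near a general point of $Z$, the period
map restricts to a submersion from $Z$ onto an $s$-dimensional submanifold
$Z_0$ of a product of classifying spaces. On this part of $Z$, the objects $H$,
$\g$, $A$, $\nu$ and the Hodge metrics are pulled back from $Z_0$. So for every
polynomial $p$ as in the definition, the form $p(h)$ is pulled back from
$\PP(A^*_{Z_0})$.

The subbundle $\theta(TZ_0)\subset A_{Z_0}$ has rank $s$, and it lies in the
summand coming from the weight $0$ part of $\g$. The image of $\nu$ lies in the
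summand coming from the weight $-2$ part. It is nowhere zero, since $\nu$ has
type $(-1,-1)$. Together they span a subbundle of rank $s+1$. Its projectivized
annihilator is either empty or a manifold of dimension
\[
s+(r-s-1)-1=r-2 .
\]
The part of $C$ under consideration maps into this manifold, so the
$(r-1,r-1)$-form $p(h)$ vanishes on it. Thus $p(h)$ vanishes on a dense open
subset of $C$, and $\int_Cp=0$ by Corollary~\ref{cor41}.

Now assume that $Z$ lies in a component $D_1$. The line $\R\nu$ is a
subvariation of $\g$ with trivial monodromy. The polarization makes it a direct
summand. Hence $\nu$ lies in $W_0$, and its class in $\Gr_0^W\bar\g$ is a
nonzero flat real section of $\g'$ of type $(-1,-1)$. By
Lemma~\ref{special}(2) and the induction hypothesis, every component of $C'$ is
negligible. By Lemma~\ref{special}(1), so is $C$.

We turn to (2). Let $z_1$ be a local coordinate defining $D_1$. Along $D_1$,
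$\theta(z_1\pa/\pa z_1)$ is a nonzero constant multiple of the image of $N_1$
in $A$. So this image is annihilated by the covectors in $C$. We have
$N_1\in W_{-2}\bar\g$, and its class $\nu$ in $\Gr^W_{-2}\bar\g$ is flat, real
and of type $(-1,-1)$. Since $N_1\neq0$, there is an $l>0$ with
$\Gr_l^W\bar H\neq0$, and $\nu^l$ maps this space isomorphically onto
$\Gr_{-l}^W\bar H$. Hence $\nu\neq0$. By Lemma~\ref{special}(2), case (1)
applies to every component of $C'$. Therefore $C$ is negligible. \qed

\section{Euler characteristic}\label{euler}

Let $P\subset\Gamma\backslash\DD$ be a period image of dimension $q$. We recall
three facts. First, since $\Gamma$ is neat, $\Gamma\backslash\DD$ is a manifold
and all local monodromies are unipotent. Second, by Griffiths~\cite[\S9]{Gr}, a
period map on $Y\setminus D$ extends across the components with $N_i=0$, and
the extension is proper on the complement of the other components. Third, by
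\cite[Theorem 1.1]{BBT}, $P$ is a closed analytic subvariety with a
quasi-projective structure for which the period map defining it is algebraic.

By the second fact, every subvariety of $P$ is horizontal. So a smooth variety
mapping to $P$ carries a variation, and \eqref{chia} makes sense. For a
morphism $f:S\to P$ we denote by $f_*1_S$ the constructible function
$x\mapsto\chi(f^{-1}(x))$.

\begin{lemma}\label{functional}
There is a linear functional $\chi_a$ on the constructible functions on $P$
such that $\chi_a(f_*1_S)=\chi_a(S)$ for every morphism $f:S\to P$ from an
irreducible quasi-projective manifold.
\end{lemma}

{\bf Proof.} Let $c_*$ be MacPherson's transformation~\cite{Mac} from
constructible functions to homology. It commutes with proper push-forward.
Given a pair $(Y,D)$, a morphism $U\to P$ and a constructible function $\mu$ on
$U$, extend $\mu$ by zero and put
\[
\langle\mu\rangle=\int_Ya\cap c_*(\mu).
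\]
For a morphism of pairs $g$ over $P$, (H1) and the projection formula give
$\langle g_*\mu\rangle=\langle\mu\rangle$. Consequently $\langle\mu\rangle$ is
independent of the compactification, and is preserved by push-forward under any
morphism of quasi-projective manifolds over $P$. By \cite{Alu,GP} we have
$c_*(1_U)=c(T_Y(-\log D))\cap[Y]$. Hence $\langle1_U\rangle=\chi_a(U)$.

It follows that \eqref{chia} is additive for partitions of a smooth variety
into smooth subvarieties. So for a constructible function $\mu$ on $P$, the
number $\chi_a(\mu)=\sum_T\mu(T)\chi_a(T)$ does not depend on the partition of
$P$ into smooth pieces $T$ on which $\mu$ is constant. Given $f$, partition $S$
into smooth pieces $S'$, each mapping into a smooth piece of $P$. Then
$\chi_a(S')=\langle f_*1_{S'}\rangle=\chi_a(f_*1_{S'})$, and we sum over $S'$.
\qed

\medskip

We now introduce the ambient manifold
\[
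V=(\Gamma\backslash\DD)\times\C,\qquad r=\dim V>q ,
\]
and identify $P$ with $P\times\{0\}$. The extra factor ensures that all
conormal spaces are nonzero. We have $TV=(\g/F^0\g)\oplus\OO$, where
$\g\subset\End H$ is the Lie algebra of the polarization. Thus for a pair
$(Y,D)$ with a morphism $f:U\to P$, the bundle $A$ of \S\ref{infinity} extends
$f^*TV$, and $\theta$ extends $df$.

On $\PP(T^*V)$, and likewise on $\PP(A^*)$, let $Q$ be the tautological
quotient bundle, of rank $r-1$. With the Hodge metrics we define an
$(r-1,r-1)$-form on $\PP(T^*V)$ by
\[
\Xi=c_{r-1-k}(Q,h)\wedge a(h).
\]
For an irreducible closed subvariety $Z\subset P$, let
$\Lambda_Z\subset\PP(T^*V)$ be the closure of the projectivized conormal bundle
of $Z_{\rm reg}$. It has dimension $r-1$. Put
\[
I(Z)=\int_{Z_{\rm reg}}c_{\dim Z-k}(Z,\omega_H)\wedge a(h).
\]
This converges by Corollary~\ref{cor41}. Chern classes of negative degree are
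understood to be zero.

We need one identity from intersection theory. Let $Y$ be a projective manifold
of dimension $d\leq r-1$, and let $A$ and $B$ be bundles on $Y$ of ranks $r$
and $d$. With $\pi:\PP(A^*)\to Y$, we have
\begin{equation}\label{shadow}
\int_{\PP(A^*)}c_d(\pi^*B^*\otimes\OO(1))\cdot c_{r-1-k}(Q)\cdot a
=(-1)^{d-k}\int_Yc_{d-k}(B)\cdot a .
\end{equation}
Indeed, $c_d(\pi^*B^*\otimes\OO(1))=\sum_ic_{d-i}(B^*)\zeta^i$ and
$c(Q)=c(A^*)(1-\zeta)^{-1}$. For $i\leq r-1$ we have
$\pi_*(\zeta^i(1-\zeta)^{-1})=c(A^*)^{-1}$. So the push-forward of
$c_d(\pi^*B^*\otimes\OO(1))\,c(Q)$ is $c(B^*)$, which gives \eqref{shadow}.

\begin{lemma}\label{conormal}
The form $\Xi$ is absolutely integrable on $\Lambda_Z$, and
\[
\int_{\Lambda_Z}\Xi=(-1)^{\dim Z-k}I(Z).
\]
\end{lemma}

{\bf Proof.} Choose a pair $(Y,D)$ with $U=Z_{\rm reg}$ on which
$TZ_{\rm reg}$ extends to a subbundle $\tilde T\subset A$. The metric induced
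on $\tilde T|_U$ is the Hodge metric. By Theorem~\ref{thm41},
\begin{equation}\label{nash}
I(Z)=\int_Yc_{\dim Z-k}(\tilde T)\cdot a .
\end{equation}
Over $U$, $\Lambda_Z$ agrees with $\PP(\tilde T^\perp)\subset\PP(A^*)$. By
Corollary~\ref{cor41}, its integral is the intersection number of
$\PP(\tilde T^\perp)$ with $c_{r-1-k}(Q)\cdot a$. Now $\PP(\tilde T^\perp)$ is
the zero set of a transverse section of $\pi^*\tilde T^*\otimes\OO(1)$. The
lemma follows from \eqref{shadow} with $B=\tilde T$. \qed

\medskip

The functions $\Eu_Z$ form a basis of the constructible functions~\cite{Mac},
and the characteristic cycle of $\Eu_Z$ is $(-1)^{\dim Z}$ times the conormal
variety of $Z$. Characteristic cycles commute with proper direct images
(\cite{Sab}, \cite[Proposition 9.4.2]{KS}). After removing the zero section and
projectivizing, this theorem reads as follows.

\begin{theorem}[Kashiwara, Sabbah]\label{direct}
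Let $f:S\to V$ be a proper holomorphic map of complex manifolds of dimensions
$d$ and $r$, and write $f_*1_S=\sum n_Z\Eu_Z$. The transpose of $df$ defines a
section of $\pi^*T^*S\otimes\OO(1)$ on $\PP(f^*T^*V)$. Let $K_S$ be its zero
set, and let $\gamma\in H^{BM}_{2r-2}(K_S)$ be its localized top Chern class.
Let $\tilde f:\PP(f^*T^*V)\to\PP(T^*V)$ be the natural map. Then
$\dim\tilde f(K_S)\leq r-1$, and as analytic cycles
\[
\tilde f_*\gamma=\sum_Z(-1)^{d-\dim Z}n_Z[\Lambda_Z].
\]
\end{theorem}

{\bf Proof of Theorem~\ref{thm12}.} Let $f:S\to P$ be a proper morphism from an
irreducible quasi-projective manifold of dimension $d\leq q$, and write
$f_*1_S=\sum n_Z\Eu_Z$. We claim that
\begin{equation}\label{claim}
\chi_a(S)=\sum_Zn_Z\,I(Z).
\end{equation}

Choose a pair $(Y,D)$ with $U=S$. The map $S\to V$ is proper, so it does not
extend across any point of $D$. Hence every $N_i$ is nonzero. The monodromy
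preserves the polarization, so $N_i$ is a section of $\bar\g|_{D_i}$.

The transpose of $\theta$ is a section of
$\pi^*\Omega^1_Y(\log D)\otimes\OO(1)$ on $\PP(A^*)$, with zero set $K$. Its
localized top Chern class \cite[\S14.1]{Ful} is represented by a cycle
$\sum m_j[C_j]$, where the $C_j\subset K$ are irreducible of dimension $r-1$.
By \eqref{shadow} with $B=T_Y(-\log D)$,
\begin{equation}\label{sum}
(-1)^{d-k}\chi_a(S)=\sum_jm_j\int_{C_j}c_{r-1-k}(Q)\cdot a .
\end{equation}
The class $c_{r-1-k}(Q)\cdot a$ is a polynomial in $\zeta$ and the Chern
classes of the graded pieces of $\bar H$ and $\bar\g$. By
Proposition~\ref{vanish}(2), the $C_j$ which lie over $D$ contribute nothing to
\eqref{sum}.

For each remaining $j$, let $C_j^\circ$ be the part of $C_j$ over $S$. By
Corollary~\ref{cor41},
\[
\int_{C_j}c_{r-1-k}(Q)\cdot a=\int_{C_j^\circ}\tilde f^*\Xi
=\int_{\tilde f_*[C_j^\circ]}\Xi ,
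\]
and the integrals converge absolutely. The cycle $\sum m_j[C_j^\circ]$
represents the class $\gamma$ of Theorem~\ref{direct}. By that theorem and
Lemma~\ref{conormal}, the right side of \eqref{sum} equals
\[
\sum_Z(-1)^{d-\dim Z}n_Z\int_{\Lambda_Z}\Xi=(-1)^{d-k}\sum_Zn_Z\,I(Z).
\]
This proves \eqref{claim}.

By \eqref{claim} and Lemma~\ref{functional}, the functional $\chi_a$ and the
linear functional defined by $\Eu_Z\mapsto I(Z)$ agree on $f_*1_S$. If $f$ is a
resolution of an irreducible closed subvariety $Z\subset P$, then $f_*1_S-1_Z$
is supported in smaller dimension. So these functions span all constructible
functions, and the two functionals are equal. Thus
\begin{equation}\label{final}
I(Z)=\chi_a(\Eu_Z)
\end{equation}
for every $Z$. The case $Z=P$ is the theorem. \qed

\medskip

{\bf Proof of Corollary~\ref{cor11}.} A finite unramified covering preserves
completeness. It multiplies both sides of each identity by its degree; for the
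logarithmic Chern numbers this follows from the functoriality of $c_*$, as in
Lemma~\ref{functional}. So we may assume that the monodromy lies in the
congruence group $\Gamma$ of level $3$.

(1) If some $N_i$ were zero, the period map would extend across a general point
of $D_i$, and this point would be at finite distance. So all $N_i$ are nonzero,
and the period map $f:X\to P$ is a proper immersion. Let $\delta$ be its degree.
Near a point $y$, the variety $P$ is the union of the smooth germs $f(X,x)$,
$x\in f^{-1}(y)$. A general point of each germ has $\delta$ preimages, so each
of the distinct germs arises from exactly $\delta$ points $x$. The Euler
obstruction is additive over local branches, and equals $1$ on a smooth branch.
Hence $f_*1_X=\delta\Eu_P$, and \eqref{claim} gives
\[
\chi_a(X)=\delta\,I(P)=\int_Xc_{q-k}(X,\omega_H)\wedge a(h).
\]

(2) Choose a pair $(Y,D)$ with $U=X$ on which $\theta_n(TX)$ extends to a
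subbundle $\tilde T\subset\Hom(\bar F^n,\Gr_F^{n-1}\bar H)$. By
Theorem~\ref{thm41} the integral equals $\int_Yc_q(\tilde T)$. The map
$\theta_n:T_Y(-\log D)\to\tilde T$ is an isomorphism over $X$.

Let $v_i$ be the section $\theta_n(z_i\pa/\pa z_i)$ of $\tilde T|_{D_i}$. Up to
a constant it is the map $N_i:\Gr_F^n\to\Gr_F^{n-1}$. Suppose that $v_i$
vanishes at some point. By Lemma~\ref{graded}(1) it vanishes on all of $D_i$.
Then $\theta_n(\pa/\pa z_i)$ is holomorphic near a general point of $D_i$, and
by (H2) its norm is at most a power of $\log(1/|z_i|)$. That point is at finite
distance, contrary to completeness (compare~\cite{Wang}). So $v_i$ is nowhere
zero.

Now let $I$ be nonempty and $N=\sum_{i\in I}a_iN_i$ with all $a_i>0$. At a
general point of a component of $D_I$, consider the Deligne bigrading of the
mixed Hodge structure in (H4). The map $N$ from bidegree $(j,l)$ to bidegree
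$(j-1,l-1)$ is injective if $j+l>n$, and surjective otherwise. Thus the rank of
$N:\Gr_F^n\to\Gr_F^{n-1}$ is independent of the $a_i$. It is not zero, for
otherwise all the $v_i$ would vanish at this point by linearity. By
Lemma~\ref{graded}(1), $\sum a_iv_i$ is nowhere zero on $D_I$.

Therefore, at every $x\in D$, the convex hull of the vectors $v_i(x)$ with
$x\in D_i$ does not contain $0$. Some complex linear form has positive real
part on all of them. By a partition of unity we obtain a smooth section
$\sigma$ of $\tilde T^*$ with ${\rm Re}\,\sigma(v_i)>0$ on $D_i$ for every $i$.
Neither $\sigma$ nor the section $\sigma\circ\theta_n$ of $\Omega_Y^1(\log D)$
has a zero on $D$, and over $X$ they correspond under an isomorphism. Counting
their zeros, we get
\[
\int_Yc_q(\tilde T)=\int_Yc_q(T_Y(-\log D))=\chi(X).
\]
\qed

\medskip

{\bf Proof of Corollary~\ref{cor12}.} Direct image by a finite morphism
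preserves perversity and Euler characteristics, so we may assume that $X=P$.
The characteristic cycle of a perverse sheaf is effective (see
\cite[Proposition 3.2]{AW}). That is, the stalkwise Euler characteristic of
$\mathcal F$ is $\sum m_Z(-1)^{\dim Z}\Eu_Z$ with all $m_Z\geq0$. By
\eqref{final} and \eqref{nash} with $a=1$,
\[
\chi(P,\mathcal F)=\sum_Zm_Z\int_{Y_Z}c_{\dim Z}(\tilde T_Z^*),
\]
where $Y_Z$ and $\tilde T_Z$ are as in Lemma~\ref{conormal}. The top Chern
number of a nef bundle is nonnegative \cite[Theorem 2.5]{DPS}. So it suffices
to show that $\tilde T_Z^*$ is nef.

This fact goes back to Zuo~\cite{Zuo}, and we recall the argument. The Hodge
metric on a horizontal submanifold has nonpositive bisectional
curvature~\cite{Lu}. Hence on $\PP(\tilde T_Z)$ we have
$c_1(\OO(1),h)=\alpha+dd^cu\geq0$ away from the boundary, where
$\alpha=c_1(\OO(1),h_0)$ and $|u|\leq C\ell$. For $\eps>0$ the function
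$u-\eps L$ is bounded above, so it extends to a quasi-plurisubharmonic function.
It satisfies $\alpha+dd^c(u-\eps L)\geq-C\eps\omega$, and its Lelong numbers are
at most $C\eps$. By Demailly's regularization theorem \cite[Theorem 1.1]{Dem},
the class of $\alpha$ contains a smooth form which is at least $-C\eps\omega$,
with $C$ independent of $\eps$. Thus $\OO(1)$ is nef. \qed

\medskip

We close with a question which our argument leaves open.

\begin{qu}
The last proof shows that $(-1)^q\int_{P_{\rm reg}}c_q(P,\omega_H)$ is a
nonnegative integer for every period image $P$ of dimension $q$. Is it always
positive?
\end{qu}

\begin{thebibliography}{99}

\bibitem{AT} M.~Akdenizli and Q.-A.~Tran. Perverse Euler characteristics of
Hermitian locally symmetric spaces. arXiv:2609.10946.

\bibitem{Alu} P.~Aluffi. Differential forms with logarithmic poles and
Chern-Schwartz-MacPherson classes of singular varieties. {\em C. R. Acad. Sci.
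Paris S\'er. I} 329, 1999.

\bibitem{AG} P.~Aluffi and M.~Goresky. Pfaffian integrals and invariants of
singular varieties. arXiv:1901.06312.

\bibitem{AP} D.~Arapura and D.~Patel. Nonnegativity of signed Euler
characteristics of moduli of curves and abelian varieties. arXiv:2408.15788.

\bibitem{AW} D.~Arapura and B.~Wang. Perverse sheaves on varieties with large
fundamental groups. arXiv:2109.07887.

\bibitem{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman. o-minimal GAGA and a
conjecture of Griffiths. {\em Invent. Math.} 232, 2023.

\bibitem{CK} E.~Cattani and A.~Kaplan. Polarized mixed Hodge structures and the
local monodromy of a variation of Hodge structure. {\em Invent. Math.} 67, 1982.

\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid. Degeneration of Hodge
structures. {\em Ann. of Math.} 123, 1986.

\bibitem{Dem} J.-P.~Demailly. Regularization of closed positive currents and
intersection theory. {\em J. Algebraic Geom.} 1, 1992.

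\bibitem{DPS} J.-P.~Demailly, T.~Peternell and M.~Schneider. Compact complex
manifolds with numerically effective tangent bundles. {\em J. Algebraic Geom.}
3, 1994.

\bibitem{Ful} W.~Fulton. {\em Intersection theory}. Springer, second edition,
1998.

\bibitem{GP} M.~Goresky and W.~Pardon. Chern classes of automorphic vector
bundles. {\em Invent. Math.} 147, 2002.

\bibitem{Gr} P.~Griffiths. Periods of integrals on algebraic manifolds, III.
{\em Publ. Math. IH\'ES} 38, 1970.

\bibitem{GS} P.~Griffiths and W.~Schmid. Locally homogeneous complex manifolds.
{\em Acta Math.} 123, 1969.

\bibitem{Gul} D.~Guler. On Segre forms of positive vector bundles. {\em Canad.
Math. Bull.} 55, 2012.

\bibitem{Har} G.~Harder. A Gauss-Bonnet formula for discrete arithmetically
defined groups. {\em Ann. Sci. \'Ecole Norm. Sup.} 4, 1971.

\bibitem{KS} M.~Kashiwara and P.~Schapira. {\em Sheaves on manifolds}.
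Springer, 1990.

\bibitem{Kol} J.~Koll\'ar. Subadditivity of the Kodaira dimension: fibers of
general type. In {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math.
10, 1987.

\bibitem{LY} K.~Liu and C.~Yin. Remarks on the Chern classes of Calabi-Yau
moduli. arXiv:1412.7221.

\bibitem{Lu} Z.~Lu. On the geometry of classifying spaces and horizontal
slices. {\em Amer. J. Math.} 121, 1999.

\bibitem{LD} Z.~Lu and M.~R.~Douglas. Gauss-Bonnet-Chern theorem on moduli
space. {\em Math. Ann.} 357, 2013.

\bibitem{LS} Z.~Lu and X.~Sun. On the Weil-Petersson volume and the first Chern
class of the moduli space of Calabi-Yau manifolds. {\em Comm. Math. Phys.} 261,
2006.

\bibitem{Mac} R.~MacPherson. Chern classes for singular algebraic varieties.
{\em Ann. of Math.} 100, 1974.

\bibitem{MRWW} L.~Maxim, J.~I.~Rodriguez, B.~Wang and L.~Wu. Logarithmic
cotangent bundles, Chern-Mather classes, and the Huh-Sturmfels involution
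conjecture. arXiv:2202.00554.

\bibitem{Mou} C.~Mourougane. Computations of Bott-Chern classes on $\PP(E)$.
{\em Duke Math. J.} 124, 2004.

\bibitem{Mum} D.~Mumford. Hirzebruch's proportionality theorem in the
non-compact case. {\em Invent. Math.} 42, 1977.

\bibitem{Sab} C.~Sabbah. Quelques remarques sur la g\'eom\'etrie des espaces
conormaux. {\em Ast\'erisque} 130, 1985.

\bibitem{Sch} W.~Schmid. Variation of Hodge structure: the singularities of the
period mapping. {\em Invent. Math.} 22, 1973.

\bibitem{Tod} A.~Todorov. Weil-Petersson volumes of the moduli spaces of CY
manifolds. arXiv:hep-th/0408033.

\bibitem{Wang} C.-L.~Wang. On the incompleteness of the Weil-Petersson metric
along degenerations of Calabi-Yau manifolds. {\em Math. Res. Lett.} 4, 1997.

\bibitem{WZ} L.~Wu and P.~Zhou. Log $D$-modules and index theorems.
arXiv:1904.09276.

\bibitem{Xia} M.~Xia. Non-pluripolar products on vector bundles and Chern-Weil
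formulae. arXiv:2210.15342.

\bibitem{Zuo} K.~Zuo. On the negativity of kernels of Kodaira-Spencer maps on
Hodge bundles and applications. {\em Asian J. Math.} 4, 2000.

\end{thebibliography}

\end{document}
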